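# Computing one partition number without modularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hardy–Ramanujan–Rademacher series yields the partition number $p(n)$ in $n^{1/2+o(1)}$ bit operations. When the parts are restricted, the generating function is usually not modular, and the best general method has been to expand it at a cost of $n^{3/2+o(1)}$. We show that $n^{10/7+o(1)}$ bit operations suffice for every set of parts, and likewise for counting the subsets with sum $n$. For partitions with at most $N$ parts, or partitions inside a rectangle, we obtain $n^{1+o(1)}$ uniformly in the other parameters. For plane partitions the exponent drops from $5/3$ to $4/3$. The proofs use a contour adapted to the generating function and a Chinese remainder method for evaluation near roots of unity.

## 1. Introduction

### 1.1. Counting partitions exactly

For a set $A$ of positive integers, let $p_A(n)$ count the partitions of $n$ with parts in $A$, and let $s_A(n)$ count the subsets of $A$ with sum $n$. These are the counting versions of the coin change and subset sum problems. When $A=\{1,\dots,N\}$ we write $p_N(n)$ for $p_A(n)$; by conjugation it also counts partitions with at most $N$ parts. All these numbers have the form
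$$
c(n)=[q^n]\prod_{j=1}^n(1-q^j)^{-a_j}\qquad (a_j\in\mathbb Z). \tag{1.1}
$$

We are interested in the cost of finding one such number exactly. Our algorithms are deterministic, and we count bit operations on a random access machine. The notation $\tilde O(T)$ means $O(T\log^b n)$ for some constant $b$.

Modulo a prime slightly larger than $n$, the product (1.1) can be expanded in $\tilde O(n)$ bit operations by exponentiating its logarithm, as in the subset sum algorithm of Jin and Wu [JW]. Since $p_A(n)\le p(n)$ has $O(\sqrt n)$ bits, Chinese remaindering gives $p_A(n)$ and $s_A(n)$ in
$$
\tilde O\big(n\cdot\min\{|A|,\sqrt n\}\big) \tag{1.2}
$$
bit operations. This produces the whole table $p_A(0),\dots,p_A(n)$. The table can occupy $\gg n^{3/2}$ bits, so no method that writes it down can improve the exponent $3/2$. See [CDJPS] for the unrestricted case.

A single value of $p(n)$ is much cheaper. Odlyzko [Od] observed, and Johansson [Jo] proved, that the Hardy–Ramanujan–Rademacher series gives it in $\tilde O(n^{1/2})$ bit operations. This depends on the modularity of the generating function.

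The known substitutes for modularity are weaker. For fixed $N$, the function $p_N(n)$ is the quasi-polynomial of Cayley and Sylvester; see [SZ] for its computation and [Kr] for other recursive methods. Treating its generating function as a rational function of degree $N(N+1)/2$, as in [BM], costs $\tilde O(N^3)$ bit operations. This is again $n^{3/2}$ when $N\asymp\sqrt n$. For plane partitions, Almkvist's analogue of Rademacher's series is only asymptotic [GP]. The surveys [Kl, Pa] give further background on the complexity of partition functions.

### 1.2. Main results

The problem, then, is whether one value can be computed faster than the table with no help from modularity. We know of no earlier algorithm that saves a power of $n$ for general $A$, or even for $p_N(n)$ with $N\asymp \sqrt n$. Our first result gives such a saving with no assumption on $A$.

**Theorem 1.1.** *Given $n$ and a nonempty set $A\subseteq\{1,\dots,n\}$, the numbers $p_A(n)$ and $s_A(n)$ can be computed in*
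$$
\tilde O\big(\min\{n^{10/7},\ n^{6/5}|A|^{2/5}\}\big)
$$
*bit operations. So can the number of subsets of $A$ with sum at most $n$.*

This improves (1.2) whenever $|A|\ge n^{1/3+\varepsilon}$. It is a special case of the following.

**Theorem 1.2.** *Fix a rational number $\kappa\ge0$. Suppose we are given integers $a_1,\dots,a_n$ and $E$, with $1\le E\le n$, such that*
$$
\sum_{j\le x}a_j^2\le Ex^\kappa\qquad(1\le x\le n). \tag{1.3}
$$
*Then $c(n)$ can be computed in $\tilde O\big(n^2(E/n^2)^{2/(2\kappa+5)}\big)$ bit operations.*

In the classical problems, $a_j$ is a polynomial in $j$ on each of a few intervals or arithmetic progressions. We can then do better.

**Theorem 1.3.** *Fix positive integers $d$, $Q$ and $V$. Suppose that*
$$
\sum_{j\ge1}a_jq^j=\frac{U(q)}{(1-q^Q)^d}, \tag{1.4}
$$
*where $U\in q\mathbb Z[q]$ and the absolute values of the coefficients of $U$ have sum at most $V$. Then $c(n)$ can be computed from $a_1,\dots,a_n$ in $\tilde O(n^{2d/(d+1)})$ bit operations. The implied constants depend only on $d$, $Q$ and $V$.*

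The degree of $U$ is unrestricted, which gives the uniformity in the next statement.

**Corollary 1.4.**

(i) *The number $p_N(n)$, and the number of partitions of $n$ that fit in an $M\times N$ rectangle, can be computed in $\tilde O(n)$ bit operations, uniformly for $M,N\le n$.*

(ii) *The number of plane partitions of $n$, either unrestricted or inside a given box with sides at most $n$, can be computed in $\tilde O(n^{4/3})$ bit operations.*

| Number | Length in bits | Series expansion | This paper |
|---|---|---|---|
| $p_A(n)$, $s_A(n)$ | $n^{1/2}$ | $n^{3/2}$ | $n^{10/7}$ |
| $p_N(n)$, partitions in a rectangle | $n^{1/2}$ | $n^{3/2}$ | $n$ |
| Plane partitions | $n^{2/3}$ | $n^{5/3}$ | $n^{4/3}$ |

*Table 1. Worst-case sizes and costs, ignoring logarithmic factors.*

The proofs rest on two observations. First, Cauchy's integral for $c(n)$ can be taken along a contour on most of which low precision is enough. Second, the high precision values needed on the remaining arcs can be obtained without handling all $n$ terms of the series at high precision. Near a root of unity, these values are determined by the sums of the coefficients of the logarithm over residue classes. Those sums are small integers, so a low precision Fourier transform finds them exactly.

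Several ingredients are familiar. Varying the precision from arc to arc is central to [Jo]. The contour comes from a dyadic stopping time, as in [Ga]. Moving a sum to a coarser grid by interpolation is Brandt's anterpolation [Br]. Harvey [Ha] used many small moduli to compute one Bernoulli number faster than the table. We also rely throughout on the multipoint evaluation algorithm of Moroz [Mo].

## 2. Euler products

### 2.1. Basic properties

Write $e(\tau):=e^{2\pi i\tau}$ and set
$$
\sigma_t:=\sum_{j\mid t}ja_j,\qquad 
\Lambda(\tau):=\sum_{t=1}^n\frac{\sigma_t}{t}e(t\tau)=\sum_{m=1}^n\frac1m\sum_{j\le n/m}a_j\,e(jm\tau). \tag{2.1}
$$
As a polynomial in $q=e(\tau)$, this agrees modulo $q^{n+1}$ with the logarithm of the product in (1.1). Hence
$$
c(n)=\int_w^{w+1}\Phi(\tau)\,d\tau\qquad\text{for}\qquad \Phi(\tau):=\exp(\Lambda(\tau))\,e(-n\tau). \tag{2.2}
$$
The function $\Phi$ is entire with period $1$, so any $w\in\mathbb C$ and any path may be used.

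From now on $n$ is large in terms of the fixed parameters. Condition (1.3) gives $|a_j|\le\sqrt n\,j^{\kappa/2}$, and (1.4) gives $|a_j|\le Vj^{d-1}$. We may therefore assume throughout that
$$
|a_j|\le \sqrt n\,j^C \tag{2.3}
$$
for a fixed $C$. It follows that
$$
S:=1+\sum_{t\le n}|\sigma_t|\le n^{O(1)},
$$
and all the $\sigma_t$ can be found in $\tilde O(n)$ bit operations by sieving. We also have
$$
|\Lambda(\tau)|\le S\quad(\operatorname{Im}\tau\ge0),\qquad |\Lambda(\tau)|\ll\sqrt n\quad(\operatorname{Im}\tau\ge 1/10). \tag{2.4}
$$

### 2.2. Explicit products

*Proof of Theorem 1.1, assuming Theorem 1.2.* For $p_A(n)$ take $a_j=1_A(j)$. For $s_A(n)$ take $a_j=1_A(j)-1_A(j/2)$, since $1+q^j=(1-q^{2j})/(1-q^j)$. Increasing $a_1$ by one replaces a coefficient by the sum of all coefficients up to it.

In each case $|a_j|\le2$, and at most $2|A|+1$ of the $a_j$ are nonzero. So (1.3) holds with $(E,\kappa)=(4,1)$, giving $\tilde O(n^{10/7})$. The other bound is smaller only when $|A|<n^{4/7}$, and then we take $(E,\kappa)=(8|A|+4,0)$. ∎

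*Proof of Corollary 1.4, assuming Theorem 1.3.* Take $Q=1$. The product formulas in [An, Chapters 3 and 11] have the form (1.4) with the following data:

- $d=1$ and $U=q(1-q^N)$ for $p_N(n)$;
- $d=1$ and $U=q(1-q^M)(1-q^N)$ for partitions in a rectangle;
- $d=2$ and $U=q$ for plane partitions;
- $d=2$ and $U=q(1-q^L)(1-q^M)(1-q^N)$ for plane partitions in an $L\times M\times N$ box.

In each case $V=8$ is admissible, and $a_1,\dots,a_n$ can be listed in $\tilde O(n)$ bit operations. ∎

## 3. Computing a coefficient

A *dyadic interval* is a closed interval $J\subseteq[0,1]$ obtained from $[0,1]$ by repeated halving. Denote its length by $|J|$ and its midpoint by $\theta_J$, and put
$$
\mathbb D_r(J):=\big\{\tau\in\mathbb C:\ \big|\tau-\theta_J-i|J|\big|\le r|J|\big\}.
$$
The next result, proved in Section 5, reduces (2.2) to evaluations of $\Lambda$.

**Theorem 3.1.** *Let $y_0\le1/2$ be a power of $2$ with $ny_0\ge\log^3n$. In $\tilde O(n)$ bit operations we can divide $[0,1]$ into a family $\mathcal I$ of dyadic intervals, each of length at least $y_0$, with the following properties.*

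(i) *If $I\in\mathcal I$ and $|I|>y_0$, then $|\Lambda(\tau)|>n|I|$ for some $\tau\in\mathbb D_{0.9}(I)$.*

(ii) *Put $B_I:=70\lceil n|I|\rceil$. Each $I\in\mathcal I$ has an explicit set of $\tilde O(B_I)$ nodes, lying in the upper half-plane within $2|I|$ of $\theta_I$. Given $\Lambda$ to within $2^{-B_I}$ at the nodes of every $I$, we can find $c(n)$ in $\tilde O(\sum_I B_I^2)$ further bit operations.*

Here a point is *explicit* if it can be computed to $B$ bits in $\tilde O(B)$ bit operations for each $B\le n^{O(1)}$. The high precision evaluations are supplied by the following theorem, proved in Section 6.

**Theorem 3.2.** *Let $B$ be a positive integer, $\delta$ a positive rational number and $\mathcal K$ a nonempty set of positive integers, all these numbers having $O(\log n)$ bits. Suppose we are given $P$ explicit points of the form $h/k+z$, where*
$$
h\in\mathbb Z,\qquad k\in\mathcal K,\qquad |z|\le\delta,\qquad \operatorname{Im}z\ge0.
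$$
*Then $\Lambda$ can be evaluated at all of them, to within $2^{-B}$, in*
$$
\tilde O\Big(n+(n\delta+B)B\sum_{k\in\mathcal K}k+PB\Big)
$$
*bit operations.*

The essential feature of this bound is that the term $n$ is not multiplied by $B$.

We combine the two theorems as follows. The intervals of $\mathcal I$ with length $y_0$ have $\tilde O(n)$ nodes in all. Evaluating $\Lambda$ at these directly, by Theorem 4.1 below, shows that their total cost is
$$
\tilde O(n^2y_0). \tag{3.1}
$$

Call the other intervals of $\mathcal I$ *long*. For each long $I$ we will choose a continued fraction convergent $h/k$ of $\theta_I$, at a cost of $\tilde O(1)$. All the nodes of $I$ lie within
$$
\delta_I:=|\theta_I-h/k|+2|I|
$$
of $h/k$. Sort the long intervals into $O(\log^2n)$ groups, according to their length $y$ and the power $K$ of $2$ with $K\le k<2K$.

Suppose a group has $R\ge1$ members. Let $\mathcal K$ be the set of their denominators and let $\delta\ge 2y$ be the largest $\delta_I$. Since $B_I\asymp ny$, one application of Theorem 3.2 shows that the total cost of the group, including its share of $\sum_I B_I^2$, is
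$$
\tilde O\Big(n+n^2y\delta\sum_{k\in\mathcal K}k+Rn^2y^2\Big). \tag{3.2}
$$

*Proof of Theorem 1.2.* We first bound the number $R_y$ of long intervals of length $y$. For $v>0$, partial summation and (1.3) give $\sum_{j\le n} a_j^2e^{-4\pi jv}\ll Ev^{-\kappa}$. Apply Parseval's identity to each inner sum on the right of (2.1), and then Minkowski's inequality, to get
$$
\int_0^1|\Lambda(\theta+iv)|^2\,d\theta\ll Ev^{-\kappa}\log^2n. \tag{3.3}
$$

Let $I$ be long, of length $y$. The disc of radius $y/20$ about the point in Theorem 3.1(i) lies in $\mathbb D_{0.95}(I)$. Since $|\Lambda|^2$ is subharmonic, its integral over $\mathbb D_{0.95}(I)$ is $\gg y^2(ny)^2$. The discs $\mathbb D_{0.95}(I)$ lie in the strip $y/20\le v\le2y$ and have bounded overlap modulo $1$. Integrating (3.3) across this strip therefore gives
$$
R_y\ll E\,n^{-2}y^{-\kappa-3}\log^2n. \tag{3.4}
$$

For each long $I$, choose the last convergent $h/k$ of $\theta_I$ with $k\le y^{-1/2}$. Then $|\theta_I-h/k|\le y^{1/2}/k$. So in each group
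$$
\delta\le 3y^{1/2}/K,\qquad \sum_{k\in\mathcal K}k\le2KR_y.
$$
By (3.2) and (3.4), the group costs
$$
\tilde O\big(n+R_yn^2y^{3/2}\big)=\tilde O\big(n+Ey^{-\kappa-3/2}\big).
$$
Together with (3.1), the whole computation costs
$$
\tilde O\big(n^2y_0+Ey_0^{-\kappa-3/2}\big).
$$
Take $y_0$ to be a power of $2$ with $y_0\asymp(E/n^2)^{2/(2\kappa+5)}$, which balances the two terms. Since $1\le E\le n$, we have $y_0\gg n^{-4/5}$ and $y_0=o(1)$, so Theorem 3.1 applies. ∎

## 4. Required results

### 4.1. Fast arithmetic

Integer multiplication and division, polynomial multiplication modulo a prime, and Chinese remaindering all have cost linear in the size of the data, up to logarithmic factors [GG, Chapters 8–10]. The constant $\pi$, and the exponential of a complex number of size $n^{O(1)}$, can be computed to $B$ significant bits in $\tilde O(B)$ bit operations [BZ, Chapter 4].

Moroz [Mo, Theorem 2] proves the following. Let $f$ be a polynomial of degree $T$, and suppose the sum $\|f\|_1$ of the absolute values of its coefficients is at most $2^b$. Then $f$ can be evaluated at $T$ points of the unit disc, with error less than $\|f\|_12^{-m}$, in $\tilde O(T(b+m))$ bit operations. We use this in the form below.

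**Theorem 4.1 (Moroz).** *Let $f\in\mathbb C[q]$ have degree at most $T$ and $\|f\|_1\le2^B$. Then $f$ can be evaluated at $P$ points of the closed unit disc, to within $2^{-B}$, in $\tilde O((T+P)B)$ bit operations. The coefficients and the points are needed to only $O(B+\log T)$ bits.*

To obtain this form, take $m=2B+2$ and process the points in batches of $T$. Points may be rounded inward, since $|f'|\le T2^B$ on the disc. In particular, a discrete Fourier transform of any length $k$, on numbers of $B$ bits, costs $\tilde O(kB)$.

### 4.2. Interpolation

For an integer $D\ge2$, put $\omega(x):=x(x-1)\cdots(x-D+1)$. The Lagrange polynomials for the points $0,\dots,D-1$ are
$$
\lambda_s(x):=\frac{\omega(x)}{\omega'(s)(x-s)},\qquad \omega'(s)=(-1)^{D-1-s}s!\,(D-1-s)!\qquad(0\le s<D). \tag{4.1}
$$

**Lemma 4.2.** *Suppose $g$ is holomorphic, with $|g|\le G$, at all points within distance $2D$ of $[0,D]$. Then*
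$$
\Big|g(x)-\sum_{s=0}^{D-1} g(s)\lambda_s(x)\Big|\le2^{-D}G\qquad(0\le x\le D).
$$

*Proof.* The difference is $\omega(x)$ times a divided difference of order $D$. By the Hermite–Genocchi formula and Cauchy's estimate, this divided difference has absolute value at most $\max_{[0,D]}|g^{(D)}|/D!\le G(2D)^{-D}$. Also $|\omega(x)|\le D^D$. ∎

**Lemma 4.3.** *Let $\ell>D$ be prime. Given $w_x\in\mathbb F_\ell$ for each $x\in\mathbb F_\ell$, the $D$ sums $\sum_xw_x\lambda_s(x)\in\mathbb F_\ell$ can be computed in $\tilde O(\ell)$ bit operations.*

*Proof.* By (4.1), the sum with index $s$ equals
$$
w_s+\frac1{\omega'(s)}\sum_{x=D}^{\ell-1}\frac{w_x\,x!}{(x-D)!}\cdot\frac1{x-s}.
$$
Tabulate the factorials and inverses modulo $\ell$. The sums on the right are then coefficients of a single product of two polynomials of degree less than $\ell$. ∎

**Lemma 4.4.** *Suppose $\phi$ is holomorphic, with $|\phi|\le G$, on $|u|\le2$. For a positive integer $B$ put*
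$$
\hat\phi_m:=\frac1B\sum_{s=0}^{B-1}\phi\big(e(s/B)\big)\,e(-ms/B).
$$
*Then*
$$
\Big|\int_0^1\phi(u)\,du-\sum_{m=0}^{B-1}\frac{\hat\phi_m}{m+1}\Big|\le2^{2-B}G.
$$

*Proof.* The Taylor coefficients of $\phi$ satisfy $|\phi_m|\le2^{-m}G$, and $\hat\phi_m=\phi_m+\phi_{m+B}+\phi_{m+2B}+\cdots$ for $0\le m<B$. So on $|u|\le1$, the polynomial $\sum_{m<B}\hat\phi_mu^m$ differs from $\phi$ by at most $2\sum_{m\ge B}|\phi_m|\le 2^{2-B}G$. Now integrate. ∎

## 5. Proof of Theorem 3.1

### 5.1. Locating the large values

**Lemma 5.1.** *In $\tilde O(n)$ bit operations, we can label every dyadic interval $J$ with $|J|\ge y_0$ as light or heavy, so that the following hold.*

(i) *If $J$ is light, then $|\Lambda|\le11n|J|$ throughout $\mathbb D_{0.8}(J)$.*

(ii) *If $J$ is heavy, then $|\Lambda|>n|J|$ somewhere in $\mathbb D_{0.9}(J)$.*

*Proof.* With $y=|J|$, set
$$
\mu(J):=\sum_{r\ge0}\frac{|\Lambda^{(r)}(\theta_J+iy)|}{r!}(0.8y)^r.
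$$
By Cauchy's estimate, the term with index $r$ is at most $(8/9)^r\max_{\mathbb D_{0.9}(J)}|\Lambda|$. Hence
$$
\max_{\mathbb D_{0.8}(J)}|\Lambda|\le\mu(J)\le9\max_{\mathbb D_{0.9}(J)}|\Lambda|. \tag{5.1}
$$

By (2.4), the first $O(\log n)$ terms give $\mu(J)$ to within $1/2$. Each derivative involved is a polynomial in $e(\tau)$ of degree at most $n$, with norm at most $S(2\pi n)^r=2^{O(\log^2n)}$. There are fewer than $2/y_0\le 2n$ intervals. So Theorem 4.1 gives every $\mu(J)$ to within $1$ in $\tilde O(n)$ bit operations.

Call $J$ heavy if the computed value exceeds $10ny$, and light otherwise. Since $ny\ge1$, both claims follow from (5.1). ∎

Let $\mathcal I$ consist of the maximal members among the dyadic intervals that are heavy or have length $y_0$. These divide $[0,1]$, and part (i) of Theorem 3.1 is immediate.

By maximality, any dyadic interval that strictly contains a member of $\mathcal I$ is light. The interval $[0,1]$ is light by (2.4), and so it is not a member of $\mathcal I$.

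### 5.2. The contour

In (2.2) we use the staircase that runs above each $I\in\mathcal I$ at height $|I|$, with vertical segments joining neighbouring steps. By periodicity, the first and last intervals are also regarded as neighbours. Assign to $I$ its horizontal step and the vertical segments that join it to lower neighbours.

For a dyadic interval $J$, consider the rectangle
$$
\mathbb B(J):=\{\theta+iv:\ \theta\in J,\ |J|/2\le v\le|J|\}\subset\mathbb D_{0.71}(J).
$$
The step above $I$ lies in $\mathbb B(J)$, where $J$ is the parent of $I$. A vertical segment from $I$ to a lower neighbour $I'$ is covered by the rectangles $\mathbb B(J)$ with $J\supsetneq I'$ and $|J|\le|I|$. All these intervals $J$ are light.

Thus the part of the contour assigned to $I$ consists of $O(\log n)$ pieces, each of length $|J|/2$ and lying in $\mathbb B(J)$ for a light $J$ with $|J|\le2|I|$. Cut each piece into sixteen segments $[\tau_0,\tau_0+\Delta]$ with $|\Delta|=|J|/32$.

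Since $0.71+1/16<0.8$, the disc $|\tau-\tau_0|\le2|\Delta|$ lies in $\mathbb D_{0.8}(J)$. Put $b:=\lceil n|I|\rceil$, so that $B_I=70b$. On this disc $\operatorname{Im}\tau\le1.8|J|$, and Lemma 5.1(i) gives
$$
|\Phi(\tau)|\le\exp\big((11+3.6\pi)n|J|\big)\le e^{45b}<2^{65b}. \tag{5.2}
$$

The nodes of $I$ are the points
$$
\tau_0+\Delta\,e(s/B_I)\qquad(0\le s<B_I),
$$
taken over all its segments. There are $\tilde O(B_I)$ of them. They are explicit, they lie in the upper half-plane, and their distance from $\theta_I$ is at most $(\sqrt5/2+1/16)|I|<2|I|$.

### 5.3. The quadrature

For each segment apply Lemma 4.4 to $\phi(u)=\Phi(\tau_0+u\Delta)$, with $B=B_I$. By (5.2), the quadrature error is at most $2^{2-5b}$.

From values of $\Lambda$ with error at most $2^{-70b}$, we obtain the values of $\Phi$ at the nodes with error $O(2^{-5b})$, at a cost of $\tilde O(b)$ each. One Fourier transform then gives the numbers $\hat\phi_m$ with error $O(2^{-5b})$. So the integral over the segment is found with error $O(b\,2^{-5b})$ in $\tilde O(B_I^2)$ bit operations.

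There are $O(n\log n)$ segments, and $b\ge\log^3n$ for each of them. The total error is therefore less than $1/2$. Add the contributions in order of increasing $b$, so that each addition costs $\tilde O(b)$. Rounding the real part of the sum gives the integer $c(n)$. This completes the proof of Theorem 3.1. ∎

## 6. Proof of Theorem 3.2

Let $D$ be the least power of $2$ with
$$
2^{-D/2}S\le2^{-B-1}. \tag{6.1}
$$
Then $D\ge2$ and $D=\tilde O(B)$. In this section we put $\sigma_t=0$ for $t>n$, and write $\Lambda$ as the sum of the $O(\log n)$ pieces
$$
\Lambda_X(\tau):=\sum_{X\le t<2X}\frac{\sigma_t}te(t\tau)\qquad(X=1,2,4,\dots,\ X\le n).
$$

If $X<4D$ or $\delta>1/40$, then $\Lambda_X$ has degree $O(D+n\delta)$, and Theorem 4.1 evaluates it within the required cost. Consider any other $X$.

### 6.1. Shortening the sum

Let $H\ge1$ be the largest power of $2$ with $H\le X/(4D)$ and $H\le1/(40\delta)$. Set
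$$
L:=DH\le X/4,\qquad T:=X/H\ll D+n\delta. \tag{6.2}
$$
Divide $[X,2X)$ into $T/D$ blocks $[u,u+L)$. Each $u$ is a multiple of $H$.

For one block, and for $z$ as in the theorem, let
$$
g(x):=\frac{e\big((u+Hx)z\big)}{u+Hx}.
$$
Suppose $x$ is within $2D$ of $[0,D]$. Then $|u+Hx|\ge X-2L\ge1$. The numerator has absolute value at most $1$ on $[0,D]$, because $\operatorname{Im}z\ge0$. Therefore
$$
|g(x)|\le e^{4\pi DH\delta}\le e^{\pi D/10}<2^{D/2}.
$$
Lemma 4.2 now shows, for $u\le t<u+L$, that
$$
\left|\frac{e(tz)}t-\sum_{s=0}^{D-1}\lambda_s\Big(\frac{t-u}H\Big)\frac{e\big((u+sH)z\big)}{u+sH}\right|\le2^{-D/2}.
$$

Multiply by $\sigma_t\,e(th/k)$ and sum over $t$. We find that $\Lambda_X(h/k+z)$ is approximated by
$$
\sum_u\sum_{s=0}^{D-1}\frac{e\big((u+sH)z\big)}{u+sH}\sum_{r=0}^{k-1}e(rh/k)\,\gamma(k,r,u,s), \tag{6.3}
$$
where
$$
\gamma(k,r,u,s):=\sum_{\substack{u\le t<u+L\\ t\equiv r\bmod k}}\sigma_t\,\lambda_s\Big(\frac{t-u}H\Big). \tag{6.4}
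$$
By (6.1), the errors for all the pieces together are at most $2^{-B-1}$.

Write $W:=\sum_{k\in\mathcal K}k$. There are $TW$ rational numbers (6.4), and they do not depend on $h$ or $z$.

### 6.2. Finding the new coefficients

**Proposition 6.1.** *All the numbers $\gamma(k,r,u,s)$ can be computed exactly in $\tilde O(n+TDW)$ bit operations.*

*Proof.* By (4.1),
$$
H^{D-1}(D-1)!\,\lambda_s\Big(\frac{t-u}H\Big)=\pm\binom{D-1}s\prod_{\substack{0\le s'<D\\ s'\ne s}}(t-u-s'H).
$$
Hence $H^{D-1}(D-1)!\,\gamma(k,r,u,s)$ is an integer of absolute value at most $S(2L)^D$.

By Chebyshev's estimates there is a number $Y=O(D\log n)$ such that the product of the primes $\ell\in(D,Y]$ exceeds $2S(2L)^D$. These primes divide neither $H$ nor $(D-1)!$, and
$$
\sum_{D<\ell\le Y}\ell\le Y^2=\tilde O(D^2). \tag{6.5}
$$
It is enough to find each $\gamma(k,r,u,s)$ modulo each of these primes. Chinese remaindering then costs $\tilde O(D)$ for each of the $TW$ numbers.

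Fix a block and consider
$$
f_u(q):=\sum_{u\le t<u+L}\sigma_tq^{t-u}.
$$
Evaluate $f_u$, to within $1/8$, at all the $(k\ell)$-th roots of unity, for every $k\in\mathcal K$ and every prime $\ell\in(D,Y]$. By (6.5) there are $\tilde O(D^2W)$ points. Since $\|f_u\|_1\le S$, only $O(\log n)$ bits are needed. So a single application of Theorem 4.1 does this in
$$
\tilde O(L+D^2W) \tag{6.6}
$$
bit operations.

For each pair $k,\ell$, Fourier inversion gives
$$
\sum_{\substack{u\le t<u+L\\ t\equiv\nu\bmod k\ell}}\sigma_t=\frac1{k\ell}\sum_{j=0}^{k\ell-1}f_u\Big(e\Big(\frac j{k\ell}\Big)\Big)\,e\Big(\frac{j(u-\nu)}{k\ell}\Big). \tag{6.7}
$$
One Fourier transform, costing $\tilde O(k\ell)$, yields the right side to within $1/4$ for every $\nu$ modulo $k\ell$. The left side is an integer, so rounding finds it exactly.

Now fix $r$ as well. The class of $r$ modulo $k$ is a union of $\ell$ classes modulo $k\ell$. On each of them, $x=(t-u)/H$ is constant as an element of $\mathbb F_\ell$. (This does not require $k$ and $\ell$ to be coprime.) Let $w_x$ be the total of the sums (6.7) over those classes that give the value $x$. Then
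$$
\gamma(k,r,u,s)\equiv\sum_{x\in\mathbb F_\ell}w_x\lambda_s(x)\pmod\ell,
$$
and Lemma 4.3 gives these residues for all $s$ in $\tilde O(\ell)$ bit operations.

Summing over $r$, $k$ and $\ell$, we see from (6.5) that all the work for one block is bounded by (6.6). There are $T/D=X/L$ blocks, so the total is $\tilde O(X+TDW)$. ∎

### 6.3. Evaluating the short sums

The numbers (6.4) have numerators and denominators of $\tilde O(D)$ bits. So $\tilde O(D)$ bits of working precision are enough to evaluate (6.3) to within $2^{-B-1}/n$. We use the same accuracy for the pieces that are evaluated directly.

For fixed $k$, $u$ and $s$, the inner sums in (6.3), as $h$ varies modulo $k$, form a Fourier transform of length $k$. All of them are therefore found in $\tilde O(TDW)$ bit operations.

For fixed $k$ and $h$ modulo $k$, the expression (6.3) is now a known polynomial in $e(Hz)$ of degree less than $2T$, and $|e(Hz)|\le1$. If $P_{h,k}$ of the given points belong to this pair, Theorem 4.1 evaluates the polynomial at them in $\tilde O((T+P_{h,k})D)$ bit operations. There are $W$ pairs, so the total is $\tilde O(TDW+PD)$.

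Including Proposition 6.1, the piece $\Lambda_X$ costs $\tilde O(n+TDW+PD)$. By (6.2) and $D=\tilde O(B)$, this is the stated bound. Adding the pieces gives $\Lambda$ to within $2^{-B}$, and Theorem 3.2 is proved. ∎

## 7. When the exponents are regular

### 7.1. Large values lie near simple fractions

Under (1.4), the long intervals cluster around a small set of fractions. This follows from the next estimate.

**Lemma 7.1.** *Assume (1.4). If $(\log^3n)/n\le y\le1$ and $\operatorname{Im}\tau\ge y/10$, then*
$$
|\Lambda(\tau)|\ll\Big(y^{-(d-1)/2}+\max_{k\ge1,\ h\in\mathbb Z}\frac1{k\,|k\tau-h|^d}\Big)\log^2n.
$$

*Proof.* Extend the inner sums on the right of (2.1) to all $j\ge1$. This changes $\Lambda(\tau)$ by at most $\sum_{t>n}Vt^de^{-\pi ty/5}=O(1)$. By (1.4),
$$
|\Lambda(\tau)|\ll1+\sum_{m\le n}\frac1{m\,|1-e(Qm\tau)|^d}\ll 1+\sum_{m\le Qn}\frac1{m\,|1-e(m\tau)|^d}.
$$
For $\operatorname{Im}w\ge0$ we have $|1-e(w)|\gg\min\{1,\operatorname{dist}(w,\mathbb Z)\}$. Hence
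$$
|\Lambda(\tau)|\ll\log n+\sum_{\substack{1\le m\le Qn,\ b\in\mathbb Z\\ |m\tau-b|\le1}}\frac1{m\,|m\tau-b|^d}. \tag{7.1}
$$

Divide the pairs $(m,b)$ into families defined by
$$
X\le m<2X,\qquad \eta/2<|m\tau-b|\le\eta,
$$
where $X$ and $\eta$ are powers of $2$. Taking imaginary parts shows that a nonempty family has $\eta\ge Xy/10$. So there are $O(\log^2n)$ nonempty families.

Suppose first that a family lies on a line through the origin. Its members are then positive integer multiples of one pair $(k,h)$, and it contributes at most $\zeta(d+1)/(k|k\tau-h|^d)$ to (7.1).

Otherwise, consider the parallelogram
$$
\{(x_1,x_2):\ |x_1|\le2X,\ |x_1\operatorname{Re}\tau-x_2|\le\eta\}.
$$
It has area $8X\eta$ and contains both the family and the origin. So its integer points, $Z$ in number, are not collinear. Pick's theorem, applied to their convex hull, gives $Z/2-1\le8X\eta$. Since $Z\ge3$, we get
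$$
Z\le48X\eta\qquad\text{and}\qquad X\eta\ge1/16.
$$
The family therefore contributes $\ll Z/(X\eta^d)\ll\eta^{1-d}$. Multiplying the two lower bounds for $\eta$ gives $\eta^2\ge y/160$, so this contribution is $\ll y^{-(d-1)/2}$. ∎

### 7.2. Proof of Theorem 1.3

Apply Theorem 3.1 with $y_0$ a power of $2$ satisfying
$$
y_0\asymp n^{-2/(d+1)}\log^4n.
$$
Then (3.1) is $\tilde O(n^{2d/(d+1)})$. Moreover $y^{-(d-1)/2}\log^2n=o(ny)$, uniformly for $y\ge y_0$.

Let $I$ be a long interval of length $y$, and take $\tau$ as in Theorem 3.1(i). Since $\operatorname{Im}\tau\ge y/10$ and $|\Lambda(\tau)|>ny$, Lemma 7.1 provides $h$ and $k$ with
$$
k^{d+1}|\tau-h/k|^d\ll\frac{\log^2n}{ny}.
$$
We have $|\tau-\theta_I|\le1.9y$ and $|\tau-h/k|\ge y/10$. It follows that $|\theta_I-h/k|+2y\le40|\tau-h/k|$. So for large $n$,
$$
k\big(|k\theta_I-h|+2ky\big)^d\le\frac{\lceil\log_2 n\rceil^3}{ny}. \tag{7.2}
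$$

By the best approximation property of continued fractions, the last convergent $h'/k'$ of $\theta_I$ with $k'\le k$ satisfies $|k'\theta_I-h'|\le|k\theta_I-h|$. Thus (7.2) holds for some convergent. We find one by testing them in turn, and choose it as the fraction attached to $I$ in Section 3.

Consider a nonempty group with parameters $y$ and $K$. By (7.2),
$$
2y\le\delta\ll\Big(\frac{\log^3n}{nyK^{d+1}}\Big)^{1/d}. \tag{7.3}
$$
Comparing the two ends of (7.3) gives
$$
nyK=\tilde O\big(n^{d/(d+1)}\big). \tag{7.4}
$$

The distinct denominators in the group satisfy $\sum_{k\in\mathcal K}k\ll K^2$. The midpoints of its intervals are at least $y$ apart, and each lies within $\delta$ of one of $O(K^2)$ fractions modulo $1$. Hence $R\ll K^2\delta/y$. Inserting these bounds in (3.2), and then using (7.3) and (7.4), we find that the group costs
$$
\tilde O\big(n+n^2y\delta K^2\big)=\tilde O\big(n+n\,(nyK)^{1-1/d}\big)=\tilde O\big(n^{2d/(d+1)}\big).
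$$
There are $O(\log^2n)$ groups, and Theorem 1.3 follows. ∎

## 8. Future work

We do not claim that the exponents in Table 1 are optimal. For arbitrary $A$, the cost of the quadrature alone is $\tilde O(n^2y_0+y_0^{-2})$, by (3.1) and (3.4). This is $\tilde O(n^{4/3})$ when $y_0\asymp n^{-2/3}$. The larger exponent $10/7$ comes from evaluating $\Lambda$ on long intervals that are far from fractions with small denominators. Can this loss be removed?

In Corollary 1.4, the running time is essentially the square of the worst-case length of the answer, whereas for $p(n)$ it is essentially linear in that length. It would be interesting to know whether $p_N(n)$ can be computed in $O(n^{1-\varepsilon})$ bit operations for some $\varepsilon>0$, uniformly in $N$.

Finally, our results are asymptotic. We have not tried to reduce the logarithmic factors or implemented the algorithms, and the size of $n$ at which they overtake series expansion remains to be determined.

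## References

[An] G. E. Andrews, *The Theory of Partitions*, Addison-Wesley, 1976.

[BM] A. Bostan and R. Mori, A simple and fast algorithm for computing the $N$-th term of a linearly recurrent sequence, *Symposium on Simplicity in Algorithms*, 2021.

[Br] A. Brandt, Multilevel computations of integral transforms and particle interactions with oscillatory kernels, *Comput. Phys. Comm.* 65 (1991), 24–38.

[BZ] R. P. Brent and P. Zimmermann, *Modern Computer Arithmetic*, Cambridge University Press, 2010.

[CDJPS] N. Calkin, J. Davis, K. James, E. Perez and C. Swannack, Computing the integer partition function, *Math. Comp.* 76 (2007), 1619–1638.

[Ga] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[GG] J. von zur Gathen and J. Gerhard, *Modern Computer Algebra*, third edition, Cambridge University Press, 2013.

[GP] S. Govindarajan and N. S. Prabhakar, A superasymptotic formula for the number of plane partitions, preprint, 2013.

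[Ha] D. Harvey, A subquadratic algorithm for computing the $n$-th Bernoulli number, *Math. Comp.* 83 (2014), 2471–2477.

[Jo] F. Johansson, Efficient implementation of the Hardy–Ramanujan–Rademacher formula, *LMS J. Comput. Math.* 15 (2012), 341–359.

[JW] C. Jin and H. Wu, A simple near-linear pseudopolynomial time randomized algorithm for Subset Sum, *Symposium on Simplicity in Algorithms*, 2019; arXiv:1807.11597.

[Kl] M. Klazar, What is an answer? Remarks, results and problems on PIO formulas in combinatorial enumeration, part I, arXiv:1808.08449.

[Kr] M. J. Kronenburg, Computation of $q$-binomial coefficients with the $P(n,m)$ integer partition function, arXiv:2205.15013.

[Mo] G. Moroz, New data structure for univariate polynomial approximation and applications to root isolation, numerical multipoint evaluation, and other problems, *FOCS 2021*; arXiv:2106.02505.

[Od] A. M. Odlyzko, Asymptotic enumeration methods, in *Handbook of Combinatorics*, vol. 2, Elsevier, 1995, 1063–1229.

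[Pa] I. Pak, Complexity problems in enumerative combinatorics, *Proc. ICM 2018*; arXiv:1803.06636.

[SZ] A. V. Sills and D. Zeilberger, Formulæ for the number of partitions of $n$ into at most $m$ parts (using the quasi-polynomial ansatz), *Adv. in Appl. Math.* 48 (2012), 640–645.
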